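\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Auctions with Tokens: Revenue Equivalence from the Bidders' Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{canidio} showed that a finitely repeated auction raises the same expected discounted revenue whether it is settled in dollars or in a token issued by the auctioneer, whatever the monetary policy. I give a short proof of this theorem, including its formula for continuation revenues at every date. Bidders break even on the tokens they carry between periods, so the difference between token revenues and dollar revenues telescopes. The proof does not solve for the token price, has no case distinction, and needs no information about how the auctioneer trades. Combined with Jensen's inequality, it also gives the optimality of burning the tokens received as payment.
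\end{abstract}

\section{Introduction}

A seller who demands payment in a token of his own making earns dollars only by selling that token. Buyers may acquire it long before they need it and resell it later, and the seller may create or destroy tokens along the way. His receipts in a given period can therefore be far from the value of that period's sales. Does he gain or lose overall? Does the answer depend on the rule for the token supply?

\citet{canidio} answers these questions for a finite sequence of private-value auctions. His main theorem (Proposition~1 there) says that, at any date, expected discounted revenues equal those of the dollar auction less the expected value of the tokens already in bidders' hands. Bidders start with no tokens, so at the outset the two auctions are worth the same.

The original proof follows the auctioneer's inventory. It first solves for the token price and for speculative demand. It then argues that the auctioneer sells his whole stock in every period, and that his next stock is independent of his current one. Finally, it expands revenues two periods ahead, evaluates the expansion separately with and without speculation, recombines the two cases, and iterates.

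I show that these steps can be dropped by counting the same dollars as they leave the bidders. In each period, the bidders' net spending is the auction payments $B_t$, plus the cost of the tokens they carry out of the period, minus the value $L_t$ of the tokens they brought in. The gain from carrying tokens is linear in the quantity carried, so at an optimum it is zero. Hence the tokens carried out cost exactly $\beta\E_tL_{t+1}$, where $\beta$ is the discount factor, and the auctioneer receives
\[
r_t=B_t+\beta\E_tL_{t+1}-L_t .
\]
The discounted sum of these equations is the theorem.

I also derive the two consequences that Canidio draws from it. Burning the tokens received as payment moves all revenues to the first period, and no policy is better for the auctioneer (Proposition~2 and Corollary~1 there). His extension with moral hazard is a separate model, which I do not consider.

\subsection*{Literature review}

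The model and the results are due to \citet{canidio}, whose proof is the only earlier one I know. He also observes that tokens cannot earn more than the risk-free rate, that they leave bidding incentives unchanged, and that a bidder values a token balance at its market price. I prove what I need of these facts in Lemma~\ref{lem:bidders}. The contribution of this paper is to show that they require no price formula and that, summed over bidders, they already give the revenue theorem. \citet{bubbles} treats an infinite horizon, where bubbles can break the equivalence.

Other papers study how the token supply affects issuers and users. In a model of initial coin offerings, \citet{catalini} find that a venture's returns do not depend on the committed growth of the supply, an earlier irrelevance result of the same kind. \citet{kiayias} assess supply rules and fee burning by their effect on welfare.

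The tools used below are standard. The break-even argument is the textbook reason why a competitive activity with constant returns earns no profit. The telescoping sum is familiar from the accounting that relates the present value of money issuance to the interest forgone on money balances and to the money already outstanding (see \citealp{buiter}). Here nobody has to hold tokens between periods, so in expectation no interest is forgone. Lemma~\ref{lem:jensen} is the usual consumption-smoothing bound.

\section{The model}

The setting is that of \citet{canidio}. An auctioneer sells one object in each period $t=1,\dots,T$ to $n\ge2$ risk-neutral bidders who face no cash constraint. The private valuations $v_{i,t}$ are independent across bidders and periods, with a common density on a bounded interval of positive values. Everybody discounts at $\beta\in(0,1)$, and a risk-free asset has gross return $1/\beta$. An auction format, fixed in advance, maps each period's bids into an allocation and dollar payments $b_{i,t}\ge0$. Write
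\[
B_t\equiv\sum_{i=1}^n b_{i,t},\qquad
D_t\equiv\sum_{u=t}^T\beta^{u-t}=\frac{1-\beta^{T-t+1}}{1-\beta},\qquad D_{T+1}\equiv0 .
\]

The auctioneer has a strictly increasing, concave per-period utility $U$ and initial wealth $w_1\ge0$. He can save but not borrow. If his revenue in period $t$ is $r_t$, he consumes $c_t=w_t+r_t-\beta w_{t+1}$, where $w_{t+1}\ge0$ and $w_{T+1}=0$. In the auction with dollars, $r_t=B_t$.

In the auction with tokens, the auctioneer enters period $t$ with $A_t$ tokens and bidder $i$ with $a_{i,t}$. The total stock is $M_t=A_t+\sum_i a_{i,t}$, and initially $A_1=M_1>0$. A period has three stages.
\begin{itemize}
\item Valuations are drawn and bids are submitted. This determines the allocation and the amounts $b_{i,t}$.

\item Tokens trade at a price $p_t\ge0$. The net purchases $q_{i,t}$ of the bidders and $Q_t$ of the auctioneer sum to zero,\footnote{I write market clearing in net trades, which is how $q_{i,t}$ and $Q_t$ enter Canidio's payoffs and balances.} so the auctioneer's revenue is
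\begin{equation}\label{eq:clearing}
r_t=-p_tQ_t=\sum_i p_tq_{i,t}.
\end{equation}
He retains $z_t\equiv A_t+Q_t\ge0$ tokens. Bidder $i$ then pays him $x_{i,t}=b_{i,t}/p_t$ tokens and keeps $s_{i,t}\equiv a_{i,t}+q_{i,t}-x_{i,t}\ge0$. Her payoff is her valuation if she wins, less her net spending\footnote{The price can be zero only when nothing is owed, and then $x_{i,t}=0$. The right side of \eqref{eq:budget} is the bidder's cost at every price: a debt of $b$ dollars always costs $b$ dollars to settle.}
\begin{equation}\label{eq:budget}
p_tq_{i,t}=b_{i,t}+p_ts_{i,t}-p_ta_{i,t}.
\end{equation}

\item Balances are updated according to the announced monetary policy, a sequence of numbers $\tau_t>-1$ and $\sigma_t\ge-1$:\footnote{Canidio also allows $\tau_t=-1$. For $t<T$ this destroys every token, so later payments cannot be settled and there is no equilibrium. The values of $\tau_T$ and $\sigma_T$ affect no payoff.}
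\begin{equation}\label{eq:policy}
a_{i,t+1}=(1+\tau_t)s_{i,t},\qquad
A_{t+1}=(1+\tau_t)\Big(z_t+(1+\sigma_t)\sum_i x_{i,t}\Big).
\end{equation}
\end{itemize}
Tokens are worthless after the last period, so $p_{T+1}\equiv0$.

Let $\E_t$ denote expectation given the information shared by traders in the period-$t$ market. This information includes all payments, prices and trades up to period $t$, and is independent of later valuations. The expected price at the start of period $t$ is $p^e_t\equiv\E_{t-1}p_t$, with $\E_0\equiv\E$. All dollar amounts are taken to have finite expectation, and relations between random variables hold almost surely.

In an equilibrium, the token market clears and all agents optimize at every date, taking prices and market information as given. As in the original analysis, price taking applies to bids as well as to trades: a bidder ignores the effect of her bid on the price of tokens.

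\section{Equilibrium}

\subsection{Auction with dollars}

Fix an equilibrium of the one-shot auction and, following Canidio, suppose that it is played in every period. Then $B_1,\dots,B_T$ are independent and identically distributed. Let $k>0$ be their mean.\footnote{With risk-neutral bidders and independent private values, two formats whose equilibria produce the same allocation and give the lowest type a zero payoff have the same $k$ \citep{myerson,riley}. Canidio takes $k$ to be the revenue of a second-price auction with the optimal reserve price. The proofs below apply to any fixed format and do not use this classical theorem.} At the start of period $t$, expected discounted revenues are $kD_t$. Once the first auction has been held, expected discounted revenues over all periods are
\[
Y^*\equiv B_1+\beta kD_2 .
\]

The following bound will serve to rank monetary policies. It is not used in the proof of the main theorem. Define $V(y)\equiv D_1\,U\big((w_1+y)/D_1\big)$.

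\begin{lemma}\label{lem:jensen}
For any stream of revenues, let $Z\equiv\sum_{t=1}^T\beta^{t-1}r_t$. Every saving plan satisfies
\[
\E_1\sum_{t=1}^T\beta^{t-1}U(c_t)\le V(\E_1Z).
\]
The bound can be attained if $r_1\ge0$ and $r_2=\dots=r_T=0$. If $U$ is strictly concave, it can be attained only if $Z=\E_1Z$.
\end{lemma}

In particular, the dollar auction gives the auctioneer an expected utility of at most $\overline U\equiv\E V(Y^*)$.

\subsection{Auction with tokens}

Think of a bidder as choosing the balance $s_{i,t}$ that she keeps, in place of the quantity $q_{i,t}$ that she buys. Her problem then splits into a dollar auction and a linear investment problem.

\begin{lemma}\label{lem:bidders}
At given token prices, a bidder's optimal bids are the same as in the auction with dollars. If her balances are optimal, then for every $t\le T$
\begin{equation}\label{eq:even}
p_t\ge\beta(1+\tau_t)\E_tp_{t+1}
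\qquad\text{and}\qquad
p_ts_{i,t}=\beta\,\E_t[p_{t+1}a_{i,t+1}].
\end{equation}
\end{lemma}

The two auctions therefore have the same bidding equilibria, and I compare them under the one fixed above. Summing \eqref{eq:budget} over bidders and periods now gives the main theorem.

\begin{proposition}[Revenue equivalence; \citealp{canidio}]\label{prop:main}
Fix any monetary policy. Suppose that bidders optimize and that the token market clears. Whatever trades the auctioneer makes, his expected discounted revenues at the start of each period $t\le T$ are\footnote{The statement in \citet{canidio} has $\beta^T$ in place of $\beta^{T-t+1}$. The two agree at $t=1$. At later dates only $T-t+1$ auctions remain, and the recursion in his proof also yields \eqref{eq:main}.}
\begin{equation}\label{eq:main}
\E_{t-1}\sum_{u=t}^T\beta^{u-t}r_u=\frac{1-\beta^{T-t+1}}{1-\beta}\,k-p^e_t(M_t-A_t).
\end{equation}
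At $t=1$ this equals $kD_1$, as in the auction with dollars. Moreover, after the period-$t$ auction,
\begin{equation}\label{eq:interim}
\E_t\sum_{u=t}^T\beta^{u-t}r_u=B_t+\beta kD_{t+1}-p_t(M_t-A_t).
\end{equation}
\end{proposition}

Tokens in bidders' hands thus act as a fairly priced debt of the auctioneer. He collects their value when he sells them and gives it back through lower revenues afterwards. Since the total is the same as with dollars and continuation revenues are never higher, expected revenues arrive weakly earlier with tokens.

Say that a policy \emph{burns payments} if $\sigma_t=-1$ for all $t<T$. Under such a policy, an auctioneer who sells his stock in period~1 has nothing to sell later, and \eqref{eq:interim} at $t=1$ reduces to $p_1M_1=Y^*$. The next proposition adds that this sale is optimal and is part of an equilibrium.

\begin{proposition}[Burning]\label{prop:burn}
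Suppose that the policy burns payments. In every equilibrium,
\[
p_1M_1=B_1+\beta\,\frac{1-\beta^{T-1}}{1-\beta}\,k ,
\]
the auctioneer's expected utility is $\overline U$, and it is optimal for him to sell all $M_1$ tokens in period~1 and never trade again. There is an equilibrium in which he does so, and hence earns revenues only in period~1.
\end{proposition}

By \eqref{eq:interim}, every policy gives $\E_1Z=Y^*$. The bound in Lemma~\ref{lem:jensen} is therefore common to all policies, and burning attains it.

\begin{corollary}\label{cor:optimal}
For a given auction format, the auctioneer weakly prefers burning payments to every other monetary policy and to the auction with dollars. Suppose in addition that $U$ is strictly concave, $T\ge2$, and $B_t$ is not constant. Then he strictly prefers burning to the auction with dollars and to every policy with $\sigma_t>-1$ for some $t<T$. In this case, all revenues accrue in period~1 in every equilibrium with burning.
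\end{corollary}

Total payments are not constant in first- or second-price auctions. The preference cannot be strict with respect to the $\tau_t$ or $\sigma_T$, because Proposition~\ref{prop:burn} holds for all values of these parameters.

\subsection{Discussion: equity and other monetary policies}

Canidio notes that equity replicates burning. Indeed, risk-neutral investors pay $\beta kD_2$ in period~1 for the dollar revenues $B_2,\dots,B_T$. An auctioneer who sells this claim receives $Y^*$ in period~1 and nothing afterwards, exactly as in Proposition~\ref{prop:burn}.

The proof of Proposition~\ref{prop:main} never uses the rule for $A_{t+1}$ in \eqref{eq:policy}. It therefore covers any rule, including a history-dependent one, for creating or destroying tokens in the auctioneer's account. It also covers outside speculators, who can be counted as bidders that never win and never owe anything.

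\section{Conclusions}

Revenue equivalence between tokens and dollars rests on two facts: the auctioneer receives what the bidders spend, and the bidders break even on the tokens they hold. Monetary policy moves the price of tokens but changes neither fact, which is why the price need not be computed. The argument does rely on bidders being risk-neutral, unconstrained price takers. It also relies on the finite horizon, which removes the last term of the telescoping sum.

\appendix

\section{Mathematical derivations}

The first two proofs make up the whole proof of the main theorem. The others concern the choice of monetary policy.

\begin{proof}[Proof of Lemma~\ref{lem:bidders}]
By \eqref{eq:budget} and $a_{i,u+1}=(1+\tau_u)s_{i,u}$, bidder $i$'s discounted payoff from period $t$ onward is
\[
p_ta_{i,t}
+\sum_{u=t}^T\beta^{u-t}\big(v_{i,u}\mathbf 1_{\{i\text{ wins at }u\}}-b_{i,u}\big)
+\sum_{u=t}^T\beta^{u-t}\big(\beta(1+\tau_u)p_{u+1}-p_u\big)s_{i,u}.
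\]
She takes $p_ta_{i,t}$ as given, and can choose each $s_{i,u}$ in $[0,\infty)$ regardless of her other choices. Her bids enter only the first sum, which is her payoff in the auction with dollars. This proves the first claim. The balance $s_{i,t}$ must maximize $\big(\beta(1+\tau_t)\E_tp_{t+1}-p_t\big)s$ over $s\ge0$. A linear function has a maximum on $[0,\infty)$ only if its slope is nonpositive, and the maximum is then zero. These are the two statements in \eqref{eq:even}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $L_u\equiv p_u\sum_ia_{i,u}=p_u(M_u-A_u)$. Sum \eqref{eq:budget} over bidders, and use \eqref{eq:clearing} and \eqref{eq:even}, to obtain
\[
r_u=B_u+\beta\E_uL_{u+1}-L_u .
\]
Multiply by $\beta^{u-t}$, apply $\E_t$, and sum over $u=t,\dots,T$. The terms in $L$ telescope and $L_{T+1}=0$, so
\[
\E_t\sum_{u=t}^T\beta^{u-t}r_u=\E_t\sum_{u=t}^T\beta^{u-t}B_u-L_t=B_t+\beta kD_{t+1}-L_t .
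\]
This is \eqref{eq:interim}. Applying $\E_{t-1}$ gives \eqref{eq:main}, because $M_t-A_t$ is known before period $t$ begins.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jensen}]
The auctioneer's budget constraints sum to $\sum_t\beta^{t-1}c_t=w_1+Z$. The weights $\beta^{t-1}/D_1$ sum to one, so Jensen's inequality over dates and states gives
\[
\E_1\sum_t\frac{\beta^{t-1}}{D_1}\,U(c_t)\le U\Big(\E_1\sum_t\frac{\beta^{t-1}}{D_1}\,c_t\Big)=U(c),
\qquad c\equiv\frac{w_1+\E_1Z}{D_1}.
\]
If $r_1\ge0$ is the only revenue, then saving $w_t=cD_t\ge0$ for $t\ge2$ yields $c_t=c$ for all $t$, which attains the bound. If $U$ is strictly concave, equality requires $c_t=c$ for all $t$, and hence $Z=cD_1-w_1=\E_1Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:burn}]
Revenues are $r_t=p_tA_t-p_tz_t$, and burning gives $A_{t+1}=(1+\tau_t)z_t$ for $t<T$. By the inequality in \eqref{eq:even} and $p_{T+1}=0$, we have $r_t\le p_tA_t-\beta\E_t[p_{t+1}A_{t+1}]$ for all $t\le T$. Summing, every trading plan of the auctioneer satisfies
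\begin{equation}\label{eq:sell}
\E_1Z\le p_1M_1 .
\end{equation}
By Lemma~\ref{lem:jensen}, no plan gives him more than $V(p_1M_1)$, and selling everything in period~1 gives him exactly this. That plan is therefore optimal. The equilibrium plan must also give $V(p_1M_1)$, and $V$ is strictly increasing, so it satisfies \eqref{eq:sell} with equality. By \eqref{eq:interim}, $p_1M_1=Y^*$, and expected utility is $\overline U$.

To construct an equilibrium, let $z_t=0$ and $p_t=(B_t+\beta kD_{t+1})/M_t$ in every period. Let the bidders share equally the $S_t\equiv M_t-\sum_ix_{i,t}$ tokens not used for payment. Then the market clears and $p_tS_t=\beta kD_{t+1}$. For $t<T$, it follows that $M_{t+1}=(1+\tau_t)S_t>0$, so the next price is well defined, and
\[
\beta(1+\tau_t)\E_tp_{t+1}=\frac{\beta(1+\tau_t)kD_{t+1}}{M_{t+1}}=\frac{\beta kD_{t+1}}{S_t}=p_t .
\]
Bidders are thus indifferent among all balances before period $T$. Their final balances are optimal because $p_TS_T=0$. The inequality in \eqref{eq:even} holds, so the auctioneer's plan is optimal by the first paragraph.
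\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
We have $\E_1Z=Y^*$ with dollars and, by \eqref{eq:interim}, under every monetary policy. Lemma~\ref{lem:jensen} bounds expected utility by $\overline U$, which burning attains by Proposition~\ref{prop:burn}.

Under the additional assumptions, attaining $\overline U$ requires $Z=Y^*$. This fails with dollars, where $Z-Y^*=\sum_{t\ge2}\beta^{t-1}(B_t-k)$ has positive variance. Consider then an auction with tokens in which $Z=Y^*$. I show by backward induction that, for $t=T,\dots,1$,
\begin{equation}\label{eq:induction}
r_t=p_tA_t\qquad\text{and}\qquad r_u=0\ \text{ for all }u>t .
\end{equation}
This holds at $t=T$, when the auctioneer sells his whole stock if the price is positive. Suppose that it holds at some $t\ge2$. Then \eqref{eq:interim} gives $p_tM_t=B_t+\beta kD_{t+1}$. The right side has positive expectation at $t-1$, when $M_t$ is already known, so $M_t>0$ and
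\[
r_t=\frac{A_t}{M_t}\,(B_t+\beta kD_{t+1}).
\]
The ratio $A_t/M_t$ is known at $t-1$. So is $r_t$, because $\beta^{t-1}r_t=Y^*-\sum_{u<t}\beta^{u-1}r_u$. But $B_t$ is independent of the past and is not constant. Hence $A_t=0$ and $r_t=0$. By \eqref{eq:policy}, $A_t=0$ forces $z_{t-1}=0$, which gives \eqref{eq:induction} at $t-1$. It also forces $\sigma_{t-1}=-1$, because $\sum_ix_{i,t-1}>0$ with positive probability.

Thus $\overline U$ is attained only if $\sigma_1=\dots=\sigma_{T-1}=-1$ and all revenues accrue in period~1.
\end{proof}

\end{document}
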